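\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Sy}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathscr Q}
\newcommand{\D}{\mathrm D}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
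\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[Unique continuation below the scaling exponent]{Unique continuation for Korn-type operators\\ below the scaling exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a solution of $|\sym\D u|\le V|u|$ which vanishes on a set of positive measure vanishes identically, provided that $V\in L^p$ for some $p>1$. This holds in every dimension $n\geq 2$, although the exponent dictated by scaling is $p=n$, and it fails for $V$ in weak $L^1$. The same result holds for symmetric tensor fields of any rank. For the trace-free symmetric gradient in dimension $n\ge3$, every $p>2$ suffices. In the plane we classify all first order operators: for $1<p<2$, unique continuation is equivalent to complex ellipticity. In higher dimensions, every complex elliptic operator admits some exponent $p<n$. As an application, the Killing fields of a Geroch--Traschen metric have the unique continuation property and form a space of dimension at most $n(n+1)/2$.
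\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Unique continuation for first order systems}
Let $n\ge2$ and let $\Omega\subset\R^n$ be open and connected. A vector field with $\sym\D u=0$ in $\Omega$ is an infinitesimal rigid motion, and so it is determined by its values on any set of positive measure. In curvilinear coordinates, or on a manifold, the equation acquires lower order terms given by Christoffel symbols. One then has to ask how rough these terms may be before rigidity is lost.

We study this question for first order operators with constant coefficients,
\[
\A u=\sum_{j=1}^nA_j\partial_ju,\qquad u\colon\Omega\to\R^N,
\]
where the $A_j$ are real $(N'\times N)$-matrices. Given a \emph{potential} $V\ge0$, we consider the inequality
\begin{equation}\label{eq:DI}\tag{DI}
|\A u|\le V|u|\qquad\text{a.e. in }\Omega.
\end{equation}
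We say that $\A$ has the \emph{unique continuation property} $(\mathrm{UC}_p)$ if the following holds for all open, connected $\Omega$ and all $V\in L^p_\loc(\Omega)$: every $u\in W^{1,1}_\loc(\Omega;\R^N)$ which satisfies \eqref{eq:DI} and vanishes on a set of positive measure vanishes a.e.\ in $\Omega$.

The natural exponent is $p=n$. Indeed, $u(x+r\,\cdot)$ solves \eqref{eq:DI} with the potential $rV(x+r\,\cdot)$, and for $p\ge n$ this potential tends to zero in $L^p_\loc$ as $r\to0$, at \emph{every} point $x$. If $\A$ is the symmetric gradient, or more generally is $\C$-elliptic (see Section~\ref{sec:notions}), then the Sobolev inequality of \cite{GR} gives
\[
\|u\|_{L^{\frac n{n-1}}(B)}\le C\|\A u\|_{L^1(B)}\le C\|V\|_{L^n(B)}\|u\|_{L^{\frac n{n-1}}(B)}
\]
whenever $u$ vanishes on a fixed proportion of the ball $B$. On small balls the right-hand side can be absorbed, and $(\mathrm{UC}_n)$ follows.

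\subsection{Supercritical potentials}
For $p<n$ this argument breaks down, since $V$ may have a dense set of singularities which grow under rescaling. Two opposite types of behaviour are known. For the Cauchy--Riemann operator in the plane, unique continuation fails for every $p<2$ \cite{Mandache}. For the full gradient, $V\in L^1$ suffices in every dimension, because \eqref{eq:DI} can be restricted to lines and Gronwall's lemma applies \cite{LNP}. The latter exponent is the best one can hope for:

\begin{example}\label{ex:one}
For any $\A$ and $v\neq0$, the map $u=(x_1)_+^2v$ satisfies \eqref{eq:DI} with $V=C/|x_1|$. This potential is locally in weak $L^1$, and so in $L^p_\loc$ for all $p<1$.
\end{example}

The symmetric gradient lies between these two cases. Along a line it controls only one component of $u$, whereas the right-hand side of \eqref{eq:DI} involves all of them. Korn's inequality is of no direct help, since it has no pointwise form. To our knowledge, $(\mathrm{UC}_p)$ had been neither proved nor disproved for $\sym\D$ for any $p\in[1,n)$.

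We decide this question for all $p>1$, and we obtain the following results.
\begin{itemize}
\item The symmetric gradient, acting on symmetric tensor fields of any rank, has $(\mathrm{UC}_p)$ for all $p>1$. For $n\ge3$, the trace-free symmetric gradient has $(\mathrm{UC}_p)$ for all $p>2$ (Theorem~\ref{thm:A}).
\item If $n=2$ and $1<p<2$, then $\A$ has $(\mathrm{UC}_p)$ if and only if it is $\C$-elliptic (Theorem~\ref{thm:B}).
\item In any dimension, every $\C$-elliptic operator admits some exponent $p<n$, for solutions in $W^{1,q}_\loc$ with a fixed $q>1$ (Theorem~\ref{thm:C}).
\end{itemize}
In each case we also bound the dimension of linear spaces of solutions. The endpoint $p=1$ remains open, see Remark~\ref{rem:open}.

The proofs do not use Carleman estimates. Instead, we discard all cubes on which $V$ concentrates. These form a set of codimension larger than one, which may however be dense, so that the remaining set $G$ may have no interior. We show that $u$ can nevertheless be estimated \emph{on $G$} by the values of $\A u$ \emph{on $G$}. Since the same set appears on both sides, the potential can then be absorbed.

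\subsection{Structure of the paper}
Section~\ref{sec:context} discusses earlier results and the origin of the tools we use. In Section~\ref{sec:main} we establish a general criterion for unique continuation and derive the three theorems from it. Section~\ref{sec:examples} gives applications to rough metrics and to higher order operators. The appendix contains a formula for the variation of the cross-ratio.

\section*{Notation}
Cubes are closed and have sides parallel to the axes. Balls are open, and $\lambda B$ is the ball concentric with $B$ of $\lambda$ times its radius. We write $|F|$ for Lebesgue measure, $\fint_F$ for the mean value, $\mathscr H^s$ for Hausdorff measure and $p'$ for the conjugate exponent. For a square matrix, $\sym$ is the symmetric part and $\dev$ the trace-free part. Constants $c,C>0$ without index may change from line to line.

\section{Context and previously known results}\label{sec:context}

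\subsection{Positive results and counterexamples}
For determined elliptic equations, the scaling exponent is a genuine threshold. The inequality $|\Delta u|\le V|u|$, $n\geq 3$, has the unique continuation property for $V\in L^{n/2}_\loc$ by the work of \textsc{Jerison \& Kenig} \cite{JK}; see \textsc{Wolff} \cite{Wolff} for gradient terms in $L^n_\loc$. Below $n/2$ there are counterexamples, due to \textsc{Kenig \& Nadirashvili} \cite{KN} and \textsc{Koch \& Tataru} \cite{KT}. The counterexample for $\bar\partial$ in the plane is due to \textsc{Mandache} \cite{Mandache}.

The closest earlier results concern overdetermined systems which restrict to a closed system in fewer variables. \textsc{Lankeit, Neff \& Pauly} \cite{LNP} treat the full gradient with $L^1$ coefficients by restricting to lines; see also \cite{DGT}. \textsc{Pan \& Zhang} \cite{PZ} prove unique continuation from open sets for $\bar\partial$ in several complex variables with $L^2$ potentials, by restricting to complex lines. No such reduction is available for the symmetric gradient.

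We do not consider \emph{strong} unique continuation, that is, continuation from a zero of infinite order. For $p<n$ it fails for every operator, as $u=\exp(-|x|^{-\varepsilon})v$ shows. Results at the scaling exponent can be found in \cite{CPZ,SSW}.

\subsection{Rigid displacements and Killing fields}
The inequality $|\sym\D u|\le V|u|$ contains the Killing equation of an arbitrary metric. For metrics of the form $\D\Psi^\top\D\Psi$, the rigidity of solutions is the infinitesimal rigid displacement lemma of elasticity, which is known under weak assumptions on $\Psi$ \cite{ALR,LNP}. These results use that the metric is flat. For a general metric, the classical argument differentiates the Killing equation and integrates the resulting system along curves. That system involves the curvature, which for a Sobolev metric need not be a function. Our argument does not differentiate the coefficients.

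\subsection{Tools from earlier work}
Recovering a displacement from its symmetric gradient along segments is standard in the theory of functions of bounded deformation \cite{ACD}. The device of choosing finitely many base points, so that most segments issuing from them avoid an exceptional set, is taken from \textsc{Chambolle, Conti \& Francfort} \cite{CCF}. \textsc{Arroyo-Rabasa} \cite{AR} has shown that the trace-free symmetric gradient can be sliced along planes but not along lines. We use two-dimensional spheres instead, together with the classical variation formula for the cross-ratio from quasiconformal theory, cf.\ \cite{Ahlfors}. Finally, the proof of Theorem~\ref{thm:C} uses a simple form of the ball merging procedure of \textsc{Jerrard} \cite{Jerrard} and \textsc{Sandier} \cite{Sandier}.

\section{Main results}\label{sec:main}

\subsection{Complex ellipticity}\label{sec:notions}
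The operator $\A$ is \emph{$\C$-elliptic} if its symbol $\A[\xi]=\sum_j\xi_jA_j$ is injective on $\C^N$ for all $\xi\in\C^n\setminus\{0\}$. We denote by $\K=\K(\A)$ the space of distributional solutions of $\A P=0$ on $\R^n$. It contains the constants and is invariant under translations and dilations.

\begin{lemma}[\cite{Smith}, {\cite[Sections 2 and 3]{BDG}}]\label{lem:Poincare}
If $\A$ is $\C$-elliptic, then $\K$ is a finite dimensional space of polynomials. Moreover, for all balls $B$ of radius $r$ and all $u\in W^{1,1}(B;\R^N)$,
\[
\min_{P\in\K}\|u-P\|_{L^1(B)}\le Cr\|\A u\|_{L^1(B)}.
\]
\end{lemma}

We also need the following consequence of $\dim\K<\infty$. For each $\theta\in(0,1]$ there is $C_\theta$ such that
\begin{equation}\label{eq:Remez}
\|P\|_{L^\infty(Q)}\le C_\theta\fint_F|P|\dif x
\end{equation}
for all $P\in\K$, all cubes $Q$ and all measurable $F\subset Q$ with $|F|\ge\theta|Q|$. Indeed, on the unit cube the function $P\mapsto\inf_F\int_F|P|$ is continuous. It is positive on the unit sphere of $\K$, because a nonzero polynomial vanishes only on a null set.

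Our main examples are the following. We identify symmetric tensors of rank $\ell\ge0$ with homogeneous polynomials $v[\zeta]$ of degree $\ell$ in $\zeta\in\R^n$. The \emph{symmetric gradient} of a field of such tensors is
\[
(\Sy_\ell u)(x)[\zeta]=\sum_{j=1}^n\zeta_j\,\partial_ju(x)[\zeta].
\]
Thus $\Sy_0=\D$ and $\Sy_1=\sym\D$. The symbol of $\Sy_\ell$ is multiplication by the polynomial $\xi\cdot\zeta$, and so $\Sy_\ell$ is $\C$-elliptic. The operator $\dev\sym\D$ is $\C$-elliptic for $n\ge3$, since $\sym(v\otimes\xi)$ has rank at most two.

\subsection{A criterion for unique continuation}\label{sec:criterion}
Throughout this subsection, $\A$ is $\C$-elliptic. We first construct the set $G$. The construction depends on an integer $R\ge3$, an exponent $s\in(0,n-1)$ and an absolutely continuous measure $\mu$ on $Q_0=[-\frac12,\frac12]^n$ with $\mu(Q_0)\le1$.

Let $\Q_m$ be the subdivision of $Q_0$ into cubes of side $\rho_m=R^{-m}$. The \emph{children} of $Q\in\Q_m$ are the cubes of $\Q_{m+1}$ contained in $Q$. Two cubes of $\Q_m$ are \emph{adjacent} if they share an $(n-1)$-dimensional face. We call $Q\in\Q_m$ \emph{heavy} if $\mu(Q)>\rho_m^s$, and \emph{light} otherwise. The number $b(Q)$ of heavy children of a light cube $Q\in\Q_m$ satisfies
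\begin{equation}\label{eq:b}
b(Q)\le\mu(Q)\rho_{m+1}^{-s}\qquad\text{and}\qquad b(Q)<R^s.
\end{equation}

We now define \emph{retained} cubes inductively. The cube $Q_0$ is retained. If $Q$ is retained, we choose a largest component of the family of its light children with respect to adjacency, and retain the cubes of this component. Let $H(Q)$ be the union of all other children of $Q$. Let $G_m$ be the union of the retained cubes of $\Q_m$, and put
\[
H_m=\bigcup_{Q\in\Q_{m-1}\text{ retained}}H(Q),\qquad G=Q_0\setminus\bigcup_{m\ge1}H_m.
\]
For a retained cube $Q\in\Q_m$ and $j\ge1$, let $H^j(Q)$ be the union of the sets $H(Q')$ over all retained $Q'\in\Q_{m+j-1}$ contained in $Q$.

\begin{lemma}\label{lem:tree}
Let $Q\in\Q_m$ be retained and $j\ge1$. Then $|H^j(Q)|\le nR^{1-(n-s)j}|Q|$, and $\partial H^j(Q)$ is covered by at most $C(n)R^{sj}$ cubes of $\Q_{m+j}$. Moreover, $|Q_0\setminus G|\le2n\mu(Q_0)$.
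\end{lemma}

\begin{proof}
Consider first a single retained cube $Q'$, and write $b=b(Q')$. Join each ordered pair of its children by the lattice path which adjusts the coordinates one after the other. A given child lies on at most $nR^{n+1}$ of these paths. Hence there is a child from which at most $nRb$ of the $R^n$ outgoing paths meet a heavy child. It follows that $H(Q')$ consists of at most $nRb$ children.

The boundary of $H(Q')$ consists of faces of non-retained children which either belong to a retained child or lie in $\partial Q'$. In the first case the non-retained child is heavy. In the second case it is the end of a row of $R$ children. Such a row either contains a heavy child or lies entirely in $H(Q')$, so there are at most $b+nb$ such rows in each coordinate direction. Thus $\partial H(Q')$ is covered by at most $(1+2n(n+1))b$ children.

By \eqref{eq:b}, the sum of $b(Q')$ over all retained $Q'\in\Q_{m+j-1}$ in $Q$ is at most $\mu(Q)\rho_{m+j}^{-s}\le R^{sj}$. This proves the first two claims. For $Q=Q_0$ it gives $|H_j|\le nR^{1-(n-s)j}\mu(Q_0)$, and the last claim follows from $n-s>1$.
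\end{proof}

The next definition describes a Korn--Poincar\'e inequality which uses $\A u$ only on $G$. Its conclusion is required only on most of a small ball.

\begin{definition}\label{def:KP}
Let $1<p<n$ and $1\le q<\infty$. We say that $\A$ satisfies $(\mathrm{KP}_{p,q})$ if there are $s\in(n-p,n-1)$, $\gamma\in(0,\frac14]$, $C_1>0$ and an integer $R$ such that
\begin{equation}\label{eq:R}
R\ge\frac{2\sqrt n}\gamma,\qquad nR^{1+s-n}\le4\eta,\qquad\text{where }\eta:=2^{-n-3}|B(0,\gamma)|,
\end{equation}
and the following holds. For every measure $\mu$ as above there are weights $w_k\colon Q_0\to[1,\infty)$, $k\geq 1$, a.e.\ constant on each cube of $\Q_k$, whose products $W_m=\prod_{k>m}w_k$ have these two properties.
\begin{enumerate}
\item\label{KP1} $W_0\in L^{q'}(Q_0)$, and $\fint_QW_m^{p'}\dif x\le2$ for all retained $Q\in\Q_m$.
\item\label{KP2} If $u\in W^{1,q}(\R^n;\R^N)$ and $B(x,\rho_m/2)\subset G_m$, then there is $P\in\K$ such that
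\[
|u-P|\le C_1E_m\big(B(x,\rho_m/2)\big),\qquad\text{where }E_m(F):=\rho_m^{1-n}\int_{F\cap G}W_m|\A u|\dif y,
\]
holds on $B(x,\gamma\rho_m)$ outside a set of measure at most $\eta|B(x,\gamma\rho_m)|$.
\end{enumerate}
\end{definition}

\begin{proposition}[Criterion for unique continuation]\label{prop:criterion}
Suppose that $\A$ satisfies $(\mathrm{KP}_{p,q})$. Let $\Omega$ be open and connected and let $V\in L^p_\loc(\Omega)$. Then the following hold for solutions of \eqref{eq:DI} in $W^{1,q}_\loc(\Omega;\R^N)$.
\begin{enumerate}
\item\label{crit1} A solution which vanishes on a set of positive measure vanishes a.e.
\item\label{crit2} Every linear space of solutions has dimension at most $\dim\K$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1--3 we fix a measure $\mu$ and a map $u\in W^{1,q}(Q_0;\R^N)$, extended to $\R^n$. Constants do not depend on $\mu$ or $u$. For a retained cube $Q\in\Q_m$ with centre $x_Q$, put $B_Q=B(x_Q,\gamma\rho_m)$, and let $P_Q$ be the polynomial given by Definition~\ref{def:KP}\ref{KP2} at $x_Q$.

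\emph{Step 1: Comparison of consecutive scales.} We claim that
\begin{equation}\label{eq:step1}
\|P_{Q'}-P_Q\|_{L^\infty(Q)}\le C_2E_m(Q)
\end{equation}
for every retained $Q\in\Q_m$ and every retained child $Q'$ of $Q$. Note that $E_{m+1}(F)\le R^{n-1}E_m(Q)$ for $F\subset Q$. By \eqref{eq:Remez}, two elements of $\K$ differ on $Q$ by at most $CE_m(Q)$ as soon as both are within $CE_m(Q)$ of $u$ on a common subset of $Q$ of measure $c|Q|$.

Let $Q',Q''$ be adjacent retained children. Subdivide the segment $[x_{Q'},x_{Q''}]$ by at most $2/\gamma$ points into steps of length at most $\gamma\rho_{m+1}$. The ball of radius $\rho_{m+1}/2$ about each of these points lies in $Q'\cup Q''$, so Definition~\ref{def:KP}\ref{KP2} applies there. Consecutive balls of radius $\gamma\rho_{m+1}$ share at least the fraction $2^{-n}$ of their volume, and $2\eta\le2^{-n-2}$. Hence $\|P_{Q'}-P_{Q''}\|_{L^\infty(Q)}\le CE_m(Q)$. The retained children are connected with respect to adjacency, and there are at most $R^n$ of them. So it suffices to prove \eqref{eq:step1} for \emph{one} retained child.

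By \eqref{eq:R}, the children contained in $B_Q$ cover $\frac12B_Q$. By Lemma~\ref{lem:tree} and \eqref{eq:R}, we have $|H(Q)|\le2^{-n-1}|B_Q|$. Thus the retained children $Q'\subset B_Q$ have total volume at least $2^{-n-1}|B_Q|$, and their balls $B_{Q'}$ have total volume at least $4\eta|B_Q|$. For one of them, the exceptional set of $P_Q$ therefore occupies at most a quarter of $B_{Q'}$. Both $P_Q$ and $P_{Q'}$ are then within $CE_m(Q)$ of $u$ on half of $B_{Q'}$. This proves \eqref{eq:step1}.

\emph{Step 2: An estimate on $G$.} Put $P=P_{Q_0}$. Almost every $x\in G$ is a Lebesgue point of $u$ and lies in exactly one cube $Q_m(x)\in\Q_m$ for each $m$. All these cubes are retained. For such $x$ we claim that
\begin{equation}\label{eq:step2}
|u(x)-P(x)|\le C_2\sum_{m\ge0}E_m(Q_m(x)).
\end{equation}
We may assume that the sum is finite. We apply \eqref{eq:Remez} to $P_{Q_m(x)}-u(x)\in\K$ on the non-exceptional part of $B_{Q_m(x)}$. This gives
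\[
|P_{Q_m(x)}(x)-u(x)|\le CE_m(Q_m(x))+C\fint_{Q_m(x)}|u-u(x)|\dif y\longrightarrow0,
\]
and \eqref{eq:step2} follows by summing \eqref{eq:step1}.

For a measurable function $f\ge0$ we define
\[
\kappa(f)=\sum_{m\ge0}\rho_m^{1-n}\max_{Q\in\Q_m\text{ retained}}\int_QW_mf\dif x,\qquad I=\int_GW_0|\A u|\dif x.
\]
We have $I<\infty$ because $W_0\in L^{q'}(Q_0)$. Since $W_0/W_m$ is constant on each $Q\in\Q_m$,
\[
E_m(Q)\int_QW_0f\dif x=\Big(\rho_m^{1-n}\int_QW_mf\dif x\Big)\int_{Q\cap G}W_0|\A u|\dif x.
\]
Multiplying \eqref{eq:step2} by $W_0f$ and integrating over $G$, we obtain
\begin{equation}\label{eq:step2b}
\int_GW_0f\,|u-P|\dif x\le C_2\,\kappa(f)\,I.
\end{equation}

\emph{Step 3: Absorption of the potential.} Let $0<\delta<1$. Suppose that $u$ solves \eqref{eq:DI} in $Q_0$ and that $\|V\|_{L^p(Q_0)}\le\varepsilon$. We now choose $\dif\mu=\delta\varepsilon^{-p}V^p\dif x$. Retained cubes are light, so H\"older's inequality and Definition~\ref{def:KP}\ref{KP1} give
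\[
\kappa(1)\le3,\qquad\kappa(V)\le2\varepsilon\delta^{-1/p}\sum_{m\ge0}\rho_m^{(p+s-n)/p}.
\]
The series converges because $s>n-p$. We fix $\varepsilon=\varepsilon(\delta)$ so small that $6C_2\kappa(V)\le\delta$, and abbreviate $\|P\|=\|P\|_{L^\infty(Q_0)}$. By \eqref{eq:DI} and \eqref{eq:step2b},
\[
I\le\int_GW_0V|u-P|\dif x+\|P\|\int_{Q_0}W_0V\dif x\le\tfrac12I+\kappa(V)\|P\|.
\]
Hence $I\le2\kappa(V)\|P\|$. Using \eqref{eq:step2b} with $f=1$ and Lemma~\ref{lem:tree}, we arrive at
\begin{equation}\label{eq:local}
\int_G|u-P|\dif x\le\delta\|P\|,\qquad|Q_0\setminus G|\le2n\delta.
\end{equation}
Note that $G$ depends on $V$ and $\delta$, but not on $u$.

\emph{Step 4: Proof of \ref{crit1}.} Let $u$ be a solution in $\Omega$ and $Z=\{u=0\}$. The set
\[
\Sigma=\Big\{x\in\Omega:\ \limsup_{r\to0}r^{p-n}\int_{B(x,r)}V^p\dif y>0\Big\}
\]
satisfies $\mathscr H^{n-p}(\Sigma)=0$ by \cite[Section 2.4.3]{EG}, and so $\mathscr H^{n-1}(\Sigma)=0$. Fix $x\in\Omega\setminus\Sigma$, and put $u_r=u(x+r\,\cdot)$ and $\phi(r)=|Q_0\cap\{u_r=0\}|$. The potentials $rV(x+r\,\cdot)$ tend to zero in $L^p(Q_0)$. So for each $\delta$, Step 3 applies to $u_r$ for all small $r$.

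Given $\theta\in(0,\frac12)$, choose $\delta$ with $2n\delta\le\theta/2$ and $C_{\theta/2}\,\delta<\theta/2$. Suppose that $r$ is small and $\phi(r)\ge\theta$. Then $F=G\cap\{u_r=0\}$ has measure at least $\theta/2$, and $\int_F|P|\le\delta\|P\|$ by \eqref{eq:local}. By \eqref{eq:Remez} this forces $P=0$. Now \eqref{eq:local} shows that $u_r=0$ a.e.\ on $G$, and so $\phi(r)>1-\theta$. The continuous function $\phi$ thus avoids $[\theta,1-\theta]$ for small $r$. Since $\theta$ was arbitrary, $Z$ has density $0$ or $1$ at $x$.

Consequently, the measure theoretic boundary of $Z$ in $\Omega$ is $\mathscr H^{n-1}$-null. By Federer's criterion \cite[4.5.11]{Federer}, a set whose measure theoretic boundary has locally finite $\mathscr H^{n-1}$-measure has locally finite perimeter, and its perimeter is then that measure. So the characteristic function of $Z$ has zero distributional gradient in $\Omega$, and it is constant.

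\emph{Step 5: Proof of \ref{crit2}.} Choose $\delta$ with $2n\delta\le\frac12$ and $2C_{1/2}^2\delta<1$, and fix $x,r$ such that Step 3 applies to the rescaled potential. A linear space of solutions of dimension larger than $\dim\K$ contains some $u\neq0$ with $\int_Gu_r\cdot P'\dif y=0$ for all $P'\in\K$. For the polynomial $P$ in \eqref{eq:local} we get
\[
\int_G|P|^2\dif y=\int_G(P-u_r)\cdot P\dif y\le\delta\|P\|^2.
\]
By \eqref{eq:Remez}, $P=0$. So $u_r=0$ a.e.\ on $G$, which contradicts \ref{crit1}.
\end{proof}

\subsection{Symmetric and trace-free symmetric gradients}
We can now state our first main result.

\begin{theoremA}[Unique continuation for Korn-type operators]\label{thm:A}
Suppose that one of the following holds:
\begin{enumerate}
\item $n\ge2$, $p>1$, and $\A=\Sy_\ell$ for some $\ell\ge0$, or $\A$ is a finite direct sum of such operators;
\item $n\ge3$, $p>2$, and $\A=\dev\sym\D$.
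\end{enumerate}
Then $\A$ has the property $(\mathrm{UC}_p)$. Moreover, if $\Omega$ is open and connected and $V\in L^p_\loc(\Omega)$, then every linear space of solutions $u\in W^{1,1}_\loc$ of \eqref{eq:DI} has dimension at most $\dim\K(\A)$.
\end{theoremA}

For the proof, we recover $u$ from the values of $\A u$ on sets of low dimension.

\begin{definition}\label{def:probe}
Let $d<n$. A \emph{probe of dimension $d$} for $\A$ consists of points $z_0^*=0,z_1^*,\dots,z_L^*$, a radius $\gamma\in(0,\frac14]$ and, for every
\[
z=(z_0,\dots,z_L)\in\mathcal Z:=B(z_0^*,\gamma)\times\dots\times B(z_L^*,\gamma),
\]
a compact, connected set $S_z\subset B(0,\frac12)$ containing $z_0$ and a measure $\nu_z$ on $S_z$. These depend continuously on $z$ (in the Hausdorff and the weak sense, respectively) and have the following properties, with constants independent of $z$.
\begin{enumerate}
\item If all points $z_i$ are translated by the same vector, then so are $S_z$ and $\nu_z$.
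\item $\nu_z(S_z)\le C$, and $|\{\dist(\cdot,S_z)<t\}|\le Ct^{n-d}$ for $0<t\le\sqrt n$.
\item For smooth $u$ we have
\begin{equation}\label{eq:probe}
|u(z_0)-P(z_0)|\le C\int|\A u|\dif\nu_z,
\end{equation}
where $P\in\K$ is a continuous function of $z_1,\dots,z_L$ and $u(z_1),\dots,u(z_L)$ alone.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:probeKP}
If a $\C$-elliptic operator has a probe of dimension $d\geq 1$, then it satisfies $(\mathrm{KP}_{p,1})$ for all $p\in(d,n)$.
\end{lemma}

\begin{proof}
We fix $s\in(n-p,n-d)$, take $\gamma$ from the probe and put $w_k=1$. Then \eqref{eq:R} holds for large $R$, and only Definition~\ref{def:KP}\ref{KP2} has to be checked. After a translation and a dilation, $x=0$ and $\rho_m=1$. The constants below do not depend on $R$.

Let $z$ be uniformly distributed in $\mathcal Z$. We integrate first over $z_0$, keeping the differences $z_i-z_0$ fixed. By Definition~\ref{def:probe}(a) and (b), this gives
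\begin{equation}\label{eq:average}
\mathbb E\int g\dif\nu_z\le C\int_{B(0,1/2)}g\dif y,\qquad\mathbb P(S_z\cap Q\ne\emptyset)\le Ct^{n-d}
\end{equation}
for all Borel functions $g\ge0$ and all cubes $Q$ of side $t\le1$. By the first bound and mollification, \eqref{eq:probe} holds for a.e.\ $z$ if $u\in W^{1,1}$.

The ball $B(0,\frac12)$ meets at most $2^n$ cubes $Q\in\Q_m$, all of which are retained. The set $B(0,\frac12)\setminus G$ is covered by the corresponding sets $H^j(Q)$, $j\ge1$. If the connected set $S_z$ meets $H^j(Q)$, then either $z_0\in H^j(Q)$ or $S_z$ meets $\partial H^j(Q)$. So Lemma~\ref{lem:tree} and \eqref{eq:average} yield
\[
\mathbb P(S_z\not\subset G)\le C\sum_{j\ge1}\big(R^{1-(n-s)j}+R^{-(n-d-s)j}\big)\le\frac\eta2
\]
if $R$ is large. Put $E=\int_{B(0,1/2)\cap G}|\A u|\dif y$. By \eqref{eq:average} and Markov's inequality, $\int_G|\A u|\dif\nu_z\le CE/\eta$ with probability at least $1-\eta/2$. Hence \eqref{eq:probe} gives $|u(z_0)-P(z_0)|\le C_1E$ with probability at least $1-\eta$. By Fubini's theorem we can fix $z_1,\dots,z_L$, and thereby $P$, such that this bound holds for at least the fraction $1-\eta$ of all $z_0\in B(0,\gamma)$.
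\end{proof}

\begin{lemma}\label{lem:lines}
Every finite direct sum of operators $\Sy_\ell$ has a probe of dimension one.
\end{lemma}

\begin{proof}
Let $\ell_*$ be the largest rank which occurs. Choose $z_1^*,\dots,z_L^*\in B(0,\frac14)$ unisolvent for interpolation by polynomials of degree at most $2\ell_*$. For small $\gamma$, the points $z_1,\dots,z_L$ remain unisolvent for all $z\in\mathcal Z$, and their Lagrange polynomials $\varphi_1,\dots,\varphi_L$ have uniformly bounded coefficients. Let $S_z$ be the union of the segments $[z_i,z_j]$, $0\le i<j\le L$, and let $\nu_z$ be the sum of the uniform probability measures on them.

It suffices to prove \eqref{eq:probe} for a single summand $\Sy_\ell$. Put $e=\int|\Sy_\ell u|\dif\nu_z$ and
\begin{equation}\label{eq:twopoint}
\Delta_u(x,y):=\big(u(y)-u(x)\big)[y-x]=\int_0^1(\Sy_\ell u)(x+t(y-x))[y-x]\dif t.
\end{equation}
Then $|\Delta_u(z_i,z_j)|\le Ce$ for $0\le i,j\le L$. Define the tensor $\widetilde P(x)$ as the homogeneous part of degree $\ell$ of the polynomial
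\[
y\mapsto\sum_{i=1}^L\varphi_i(y)\,u(z_i)[z_i-x].
\]
The field $\widetilde P$ is a polynomial of degree at most $\ell$ in $x$, and it does not depend on $z_0$. On the other hand, $u(z_j)$ is the homogeneous part of degree $\ell$ of
\[
y\mapsto u(z_j)[y-z_j]=\sum_{i=1}^L\varphi_i(y)\,u(z_j)[z_i-z_j].
\]
Comparing the two formulas, we find $|u(z_j)-\widetilde P(z_j)|\le Ce$ for $0\le j\le L$.

It follows that $|\Delta_{\widetilde P}(z_i,z_j)|\le Ce$ for $1\le i,j\le L$. The polynomial $\Delta_{\widetilde P}$ has degree at most $2\ell$ in each of $x$ and $y$, so all its coefficients are bounded by $Ce$. Consider the linear map $\widetilde P\mapsto\Delta_{\widetilde P}$ on the finite dimensional space of polynomial fields of degree at most $\ell$. By \eqref{eq:twopoint}, its kernel is contained in $\K$. If $P$ is the orthogonal projection of $\widetilde P$ onto this kernel, then the coefficients of $\widetilde P-P$ are bounded by $Ce$. This gives \eqref{eq:probe}.
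\end{proof}

For the trace-free symmetric gradient, distances are replaced by cross-ratios. We put
\[
F_u(x,y)=\frac{(u(x)-u(y))\cdot(x-y)}{|x-y|^2},\qquad
\Lambda_u(a_1,\dots,a_4)=F_u(a_1,a_2)+F_u(a_3,a_4)-F_u(a_1,a_3)-F_u(a_2,a_4).
\]
Four affinely independent points $a_1,\dots,a_4$ lie on a unique round two-dimensional sphere $S$. We show in the appendix that, for smooth $u$,
\begin{equation}\label{eq:fourpoint}
|\Lambda_u(a_1,\dots,a_4)|\le C\int_S\frac{|a_1-a_4|\,|a_2-a_3|}{\prod_{i=1}^4|y-a_i|}\,|\dev\sym\D u(y)|\dif\mathscr H^2(y).
\end{equation}

\begin{lemma}\label{lem:spheres}
For $n\ge3$, the operator $\dev\sym\D$ has a probe of dimension two.
\end{lemma}

\begin{proof}
Let $L=n+2$. Choose $z_0^*=0,z_1^*,\dots,z_L^*$ such that any four of them are affinely independent and $z_1^*,\dots,z_L^*$ lie on no hyperplane and no $(n-1)$-sphere. After a dilation, the two-dimensional spheres through any four of these points lie in $B(0,\frac14)$. For small $\gamma$, the non-degeneracy conditions hold uniformly on $\mathcal Z$, and the corresponding spheres lie in $B(0,\frac12)$. Let $S_z$ be the union of these spheres. Let $\nu_z$ be the sum, over all quadruples, of the measures $\sum_i|y-z_i|^{-1}\dif\mathscr H^2(y)$ on the associated sphere, where $i$ runs through the quadruple. Only \eqref{eq:probe} has to be checked. Put $e=\int|\dev\sym\D u|\dif\nu_z$. By \eqref{eq:fourpoint}, $|\Lambda_u|\le Ce$ for every quadruple of the $z_i$.

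Write $F_{ij}=F_u(z_i,z_j)$. Define $\lambda_1,\lambda_2,\lambda_3$ by $\lambda_i+\lambda_j=F_{ij}$ for $1\le i<j\le3$, and put $\lambda_i=F_{1i}-\lambda_1$ for all other indices $i$. Then $\sigma_{ij}=F_{ij}-\lambda_i-\lambda_j$ satisfies $\sigma_{1i}=0$ and $\sigma_{23}=0$. For distinct $i,j,k\ne1$ we have $\sigma_{ij}-\sigma_{ik}=\Lambda_u(z_i,z_j,z_k,z_1)$. Hence $|\sigma_{ij}|\le Ce$ for all $i\ne j$.

We now use the light cone model of M\"obius geometry. On $\R^{n+2}=\R^n\times\R\times\R$, consider the non-degenerate bilinear form
\[
\mathbf b\big((x,a,b),(x',a',b')\big)=ab'+a'b-2x\cdot x'.
\]
With $X(x)=(x,1,|x|^2)$ we have $\mathbf b(X(x),X(y))=|x-y|^2$. Each vector which is $\mathbf b$-orthogonal to $X(x)$ has the form
\[
Y(x,v,\lambda)=\D X(x)v-2\lambda X(x),
\]
and $v$ is recovered from it by the linear map $\pi_x(y,a,b)=y-ax$. Moreover,
\begin{equation}\label{eq:cone}
\mathbf b\big(Y(x,v,\lambda),X(x')\big)+\mathbf b\big(X(x),Y(x',v',\lambda')\big)=2(v-v')\cdot(x-x')-2(\lambda+\lambda')|x-x'|^2.
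\end{equation}
Put $X_i=X(z_i)$ and $Y_i=Y(z_i,u(z_i),\lambda_i)$. By \eqref{eq:cone} and the bound on $\sigma_{ij}$,
\begin{equation}\label{eq:skew}
|\mathbf b(Y_i,X_j)+\mathbf b(X_i,Y_j)|\le Ce\qquad\text{for }0\le i,j\le L.
\end{equation}

By the choice of the points, $X_1,\dots,X_L$ form a basis of $\R^{n+2}$. Let $T$ be the $\mathbf b$-skew-adjoint part of the linear map $X_i\mapsto Y_i$, $1\le i\le L$. It does not depend on $z_0$. By \eqref{eq:skew}, $|TX_j-Y_j|\le Ce$ for $1\le j\le L$. Using \eqref{eq:skew} once more, we get
\[
|\mathbf b(Y_0-TX_0,X_j)|=|\mathbf b(Y_0,X_j)+\mathbf b(X_0,TX_j)|\le Ce\qquad\text{for }1\le j\le L.
\]
So $|Y_0-TX_0|\le Ce$, and $P(x)=\pi_x(TX(x))$ satisfies \eqref{eq:probe}.

It remains to see that $P\in\K$. As $T$ is skew-adjoint, $TX(x)=Y(x,P(x),\lambda(x))$ with a polynomial $\lambda$, and \eqref{eq:cone} gives $F_P(x,x')=\lambda(x)+\lambda(x')$. Letting $x'\to x$, we see that $\sym\D P$ is $2\lambda$ times the identity matrix.
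\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Decreasing $p$ if necessary, we may assume that $1<p<n$ in case (a) and that $2<p<n$ in case (b). By Lemmas~\ref{lem:probeKP}, \ref{lem:lines} and \ref{lem:spheres}, $\A$ satisfies $(\mathrm{KP}_{p,1})$. The claim follows from Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Classification in the plane}
In two dimensions, unique continuation below the scaling exponent is decided by the symbol alone.

\begin{theoremA}[Supercritical unique continuation in the plane]\label{thm:B}
Let $n=2$ and $1<p<2$. Then the following are equivalent:
\begin{enumerate}
\item $\A$ has the property $(\mathrm{UC}_p)$.
\item $\A$ is $\C$-elliptic.
\end{enumerate}
In this case, linear spaces of solutions of \eqref{eq:DI} with $V\in L^p_\loc$ on a connected open set have dimension at most $\dim\K(\A)$.
\end{theoremA}

The necessity of $\C$-ellipticity holds in every dimension. For $\bar\partial$ the following lemma is due to \textsc{Mandache} \cite{Mandache}, even with smooth solutions. We include a short construction which suffices for our purposes.

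\begin{lemma}\label{lem:counter}
Let $n\ge2$ and suppose that $\A$ is not $\C$-elliptic. Then \eqref{eq:DI} has a nonzero Lipschitz solution on a half-space which vanishes on a non-empty open set, with a potential that belongs to $L^p_\loc$ for all $p<2$.
\end{lemma}

\begin{proof}
We first consider $\bar\partial$. For $\re z>0$ put
\[
g=\prod_{k\ge4}g_k,\qquad g_k(z)=1+\exp\big(4^k(2^{-k}-z)\big).
\]
The zeros of $g_k$ are simple and lie on the line $\re z=2^{-k}$, with spacing $2\pi4^{-k}$. Let $k\ge5$ and $\frac582^{-k}<\re z<\frac742^{-k}$. Then $|g_l-1|\le\exp(-2^{l-2})$ for $l>k$, and $|g_l|\ge\exp(2^{l-3})-1$ for $l<k$. Hence
\begin{equation}\label{eq:g}
|g(z)|\ge c\exp(2^{k-4})\min\big\{1,\,4^k\dist(z,\{g_k=0\})\big\}.
\end{equation}
The smaller strips $\frac342^{-k}\le\re z\le\frac322^{-k}$, $k\ge5$, cover $\{0<\re z<\frac3{64}\}$. Put $r_k=2^{-k^2}$. On $\{\re z<\frac3{64}\}$ define $f=0$ for $\re z\le0$, and otherwise
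\[
f(z)=\begin{cases}\dfrac{|z-a|^2}{r_k^2\,g(z)}&\text{if }|z-a|<r_k\text{ for a zero $a$ of some $g_k$},\\[2ex] 1/g(z)&\text{elsewhere}.\end{cases}
\]
By \eqref{eq:g} and Cauchy's estimates, $|f|+|\D f|\le Cr_k^{-C}\exp(-2^{k-4})$ on the $k$-th smaller strip. This tends to zero, so $f$ is Lipschitz. We have $|\bar\partial f|=V_0|f|$ a.e., where $V_0=|z-a|^{-1}$ on the discs and $V_0=0$ elsewhere. Since $\sum_k4^kr_k^{2-p}<\infty$, we have $V_0\in L^p_\loc$ for all $p<2$.

Now let $\A[\xi]v=0$ with $\xi\in\C^n\setminus\{0\}$ and $v\in\C^N\setminus\{0\}$. If there is such a pair with real entries, then $u=(\xi\cdot x)_+v$ solves $\A u=0$, and we are done. Otherwise $\re\xi,\im\xi$ are linearly independent, and so are $\re v,\im v$. Then $u(x)=\re(f(\xi\cdot x)v)$ satisfies $|u|\ge c|f(\xi\cdot x)|$ and
\[
\A u=\re\big((\bar\partial f)(\xi\cdot x)\,\A[\bar\xi]v\big).
\]
So $u$ solves \eqref{eq:DI} with $V=CV_0(\xi\cdot x)$.
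\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:counter} shows that (a) implies (b). For the converse we use Kronecker's normal form of a matrix pencil \cite[Chapter XII]{Gantmacher}. If the real pencil $\xi_1A_1+\xi_2A_2$ is injective for all $\xi\in\C^2\setminus\{0\}$, then it has no elementary divisors and no minimal indices for the columns. Hence, after real changes of basis in $\R^N$ and $\R^{N'}$, it is a direct sum of zero rows and of blocks
\[
(v_0,\dots,v_\ell)\mapsto(\xi_1v_j+\xi_2v_{j-1})_{j=0,\dots,\ell+1},\qquad v_{-1}=v_{\ell+1}=0.
\]
If we put $v[\zeta]=\sum_jv_j\zeta_1^{\ell-j}\zeta_2^j$, then such a block is multiplication by $\xi\cdot\zeta$, which is the symbol of $\Sy_\ell$. The changes of basis alter the potential in \eqref{eq:DI} only by a constant factor. So Theorem~\ref{thm:A}(a) applies.
\end{proof}

\subsection{General complex elliptic operators}
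For $n\ge3$ no such normal form is available. We can still go below the scaling exponent, by filling the discarded cubes with elements of $\K$.

\begin{theoremA}[Supercritical unique continuation for $\C$-elliptic operators]\label{thm:C}
Let $n\ge2$, let $\A$ be $\C$-elliptic and let $1<q<\infty$. Then there is $p_0=p_0(\A,q)<n$ with the following property. If $\Omega$ is open and connected and $V\in L^{p_0}_\loc(\Omega)$, then every solution $u\in W^{1,q}_\loc$ of \eqref{eq:DI} which vanishes on a set of positive measure vanishes a.e. Linear spaces of such solutions of \eqref{eq:DI} in $W^{1,q}_\loc$, vanishing somewhere or not, have dimension at most $\dim\K(\A)$.
\end{theoremA}

\begin{proof}
We verify $(\mathrm{KP}_{p_0,q})$ with
\[
\gamma=\tfrac14,\qquad s=\frac{\log2}{\log R},\qquad p_0=\max\Big\{\frac32,\,n-\frac s2\Big\}.
\]
Here $R>64K$, where $K=9^{2^n}\sqrt n$, and $R$ will be chosen large. In particular, \eqref{eq:R} will hold. By \eqref{eq:b}, a retained cube has at most one heavy child. Its other children are connected and hence retained. Thus $H_k$ is a union of heavy cubes of $\Q_k$, at most one in each cube of $\Q_{k-1}$.

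\emph{Step 1: Covering by separated balls.} Fix $k$. Start with the balls of radius $\sqrt n\rho_k$ concentric with the cubes of $H_k$. As long as there are two balls $B,B'$ with $4B\cap4B'\ne\emptyset$, where $B$ is the larger one, replace both by $9B\supset B\cup B'$. A ball formed from $j$ cubes has radius at most $9^{j-1}\sqrt n\rho_k$. The first ball formed from more than $2^n$ cubes would thus have diameter at most $2K\rho_k<\rho_{k-1}$. It would meet at most $2^n$ cubes of $\Q_{k-1}$, which is impossible. So we end with a finite family $\mathscr B_k$ of balls which cover $H_k$, are centred in $H_k$ and have radii in $[\rho_k,K\rho_k]$, and for which the balls $4B$ are pairwise disjoint.

\emph{Step 2: Filling.} Let $B$ be a ball of radius $r$ and $v\in W^{1,1}_\loc(\R^n;\R^N)$. Cover the closure of $\frac72B\setminus\frac52B$ by a fixed configuration of finitely many balls in $4B\setminus2B$ with connected union. By Lemma~\ref{lem:Poincare} and \eqref{eq:Remez}, there is $P_B\in\K$ with
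\[
\int_{\frac72B\setminus\frac52B}|v-P_B|\dif x\le Cr\int_{4B\setminus2B}|\A v|\dif x.
\]
Let $\chi_B$ be a cut-off function which equals one on $\frac52B$, is supported in $\frac72B$ and satisfies $0\le\chi_B\le1$ and $|\D\chi_B|\le C/r$. Define $T_kv=v-\sum_{B\in\mathscr B_k}\chi_B(v-P_B)$. Then $T_kv=v$ outside the balls $4B$, and
\begin{equation}\label{eq:fill}
\int_{4B}|\A T_kv|\dif x\le C_0\int_{4B\setminus2B}|\A v|\dif x\qquad\text{for }B\in\mathscr B_k,
\end{equation}
where $C_0\ge1$ depends only on $\A$.

\emph{Step 3: The weights.} Let $U_k$ be the union of the cubes of $\Q_k$ at distance at most $5K\rho_k$ from $H_k$. Put $w_k=C_0$ on $U_k$ and $w_k=1$ elsewhere. For $j\ge1$, each cube of $\Q_m$ contains at most $R^{sj}=2^j$ of the cubes that make up $H_{m+j}$. Taking into account the neighbours of $Q\in\Q_m$, we find
\begin{equation}\label{eq:U}
|U_{m+j}\cap Q|\le(39K)^n(2R^{-n})^j|Q|.
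\end{equation}
So almost every point lies in only finitely many sets $U_{m+j}$. We have $W_m\le C_0^j$ at such a point, where $j$ is the largest such index. With $t=\max\{3,q'\}$ it follows that
\[
\fint_QW_m^t\dif x\le1+(39K)^n\sum_{j\ge1}(2C_0^tR^{-n})^j\le2
\]
if $R$ is large. Since $p_0'\le3$, this gives Definition~\ref{def:KP}\ref{KP1}.

\emph{Step 4: The inequality.} Let $B(x,\rho_m/2)\subset G_m$ and put $B^*=B(x,\rho_m/4)$. Let $\omega_m$ be the characteristic function of $B^*$. For $k>m$ define
\[
\omega_k=\begin{cases}0&\text{on }2B,\ B\in\mathscr B_k,\\ C_0\max_{4B}\omega_{k-1}&\text{on }4B\setminus2B,\ B\in\mathscr B_k,\\ \omega_{k-1}&\text{elsewhere}.\end{cases}
\]
Each $\omega_k$ takes finitely many values. By \eqref{eq:fill}, $\int\omega_{k-1}|\A T_kv|\le\int\omega_k|\A v|$. Therefore $u_J=T_{m+1}(\cdots(T_Ju))$ satisfies
\begin{equation}\label{eq:uJ}
\int_{B^*}|\A u_J|\dif y\le\int\omega_J|\A u|\dif y.
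\end{equation}

Suppose that $\omega_J(y)>0$. Tracing back the definition, we find points $y_J=y,y_{J-1},\dots,y_m$ with $y_m\in B^*$ and $|y_k-y_{k-1}|\le8K\rho_k$. Moreover, for $m<k\le J$ the point $y_k$ lies in no ball $2B$, $B\in\mathscr B_k$, and the $k$-th step contributes the factor $C_0$ to $\omega_J(y)$ only if $y_k$ lies in a ball $4B$, $B\in\mathscr B_k$. We have
\[
|y-y_k|\le16K\rho_k/R<\rho_k/4\qquad\text{for }m\le k\le J.
\]
Hence $y\in B(x,\rho_m/2)$, and $y\notin H_k$ for $m<k\le J$. Also, the $k$-th step contributes the factor $C_0$ only if $y\in U_k$. So $\omega_J\le W_m$, and $\omega_J$ vanishes outside $B(x,\rho_m/2)\setminus(H_{m+1}\cup\dots\cup H_J)$.

Put $U=\bigcup_{k>m}U_k$. Then $u_J=u$ on $B^*\setminus U$. By \eqref{eq:U}, $|B^*\cap U|\le\frac\eta2|B^*|$ if $R$ is large. We apply Lemma~\ref{lem:Poincare} to $u_J$ on $B^*$, use \eqref{eq:uJ} and let $J\to\infty$. Since $W_m|\A u|\in L^1(Q_0)$, dominated convergence gives
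\[
\min_{P\in\K}\int_{B^*\setminus U}|u-P|\dif y\le C\rho_m^n\,E_m\big(B(x,\rho_m/2)\big).
\]
Definition~\ref{def:KP}\ref{KP2} now follows from Chebyshev's inequality, and Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Killing fields of rough metrics}
Let $g$ be a semi-Riemannian metric of arbitrary signature on a connected smooth manifold of dimension $n\geq 2$. Suppose that $g,g^{-1}\in L^\infty_\loc$ and $g\in W^{1,p}_\loc$ in local charts. For $p=2$ this is the class introduced by \textsc{Geroch \& Traschen} \cite{GT} in order to define curvature as a distribution. A \emph{Killing field} is a vector field $X\in W^{1,1}_\loc\cap L^{p'}_\loc$ which satisfies, with the summation convention,
\[
X^l\partial_lg_{ij}+g_{il}\partial_jX^l+g_{jl}\partial_iX^l=0\qquad\text{a.e.}
\]

\begin{corollary}\label{cor:Killing}
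Let $1<p<\infty$. Then a Killing field of $g$ which vanishes on a set of positive measure vanishes a.e., and the Killing fields form a space of dimension at most $n(n+1)/2$.
\end{corollary}

\begin{proof}
In a chart, $u_i=g_{il}X^l$ belongs to $W^{1,1}_\loc$ and satisfies
\[
\partial_iu_j+\partial_ju_i=X^l(\partial_ig_{jl}+\partial_jg_{il}-\partial_lg_{ij}).
\]
So $|\sym\D u|\le V|u|$ with $V=C|\D g||g^{-1}|\in L^p_\loc$. Theorem~\ref{thm:A} applies in every connected chart, and the first claim follows by connectedness. In particular, restriction to a chart is injective on Killing fields. The second claim follows because $\dim\K(\sym\D)=n(n+1)/2$.
\end{proof}

The metric enters only through its Christoffel symbols. Theorem~\ref{thm:A} therefore also covers covariant Killing tensors of class $W^{1,1}_\loc$, of any rank, for any affine connection with coefficients in $L^p_\loc$, $p>1$.

\subsection{Higher order operators}
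Let $\mathbb B$ be a homogeneous operator of order $k$ with constant coefficients, whose symbol is injective for all $\xi\in\C^n\setminus\{0\}$. Suppose that $u\in W^{k,1}_\loc$ satisfies
\begin{equation}\label{eq:higher}
|\mathbb Bu|\le V\sum_{j<k}|\D^ju|.
\end{equation}
Then $(u,\D u,\dots,\D^{k-1}u)$ solves \eqref{eq:DI} with the potential $C(1+V)$, for the following first order operator. On the first $k-1$ entries it acts as the full gradient. On the last entry $w$ it consists of $\mathbb B$, written in terms of $\D w$, together with the non-symmetric part of the tensor $\D w$.

This operator is $\C$-elliptic. Indeed, if $w$ and $w\otimes\xi$ are symmetric and $\xi\neq0$, then $w=v\otimes\xi^{\otimes(k-1)}$ for some $v$, and $\mathbb B[\xi]v=0$ forces $v=0$. Hence Theorems~\ref{thm:B} and~\ref{thm:C} extend to \eqref{eq:higher}. In the plane, for instance, \eqref{eq:higher} has the unique continuation property for $V\in L^p_\loc$ and all $p>1$.

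\begin{remark}[What remains open]\label{rem:open}
By Example~\ref{ex:one}, the range $p>1$ in Theorems~\ref{thm:A}(a) and~\ref{thm:B} is optimal except possibly for the endpoint. Our proof does not reach $p=1$, since the discarded cubes may then have codimension one. For $n\ge3$ we do not know the optimal exponent for $\dev\sym\D$, nor for a general $\C$-elliptic operator. Finally, the principal part has constant coefficients throughout, so conformal Killing fields of curved metrics are not covered.
\end{remark}

\appendix
\section{The variation of the cross-ratio}
We prove \eqref{eq:fourpoint}. Both sides behave in the same way under similarities, so we may assume that $S$ is the unit sphere of $\R^3\subset\R^n$. On $S$ we write $u(y)=v(y)+\phi(y)y+u^\perp(y)$, where $v$ is tangent to $S$ and $u^\perp$ is orthogonal to $\R^3$.

The field $u^\perp$ does not contribute to $F_u$. The field $\phi(y)y$ contributes $\frac12(\phi(a)+\phi(b))$ to $F_u(a,b)$, and these terms cancel in $\Lambda_u$. Hence $\Lambda_u=\Lambda_v$. For tangent vectors $\tau,\tau'$, the covariant derivative of $v$ satisfies
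\[
\nabla_\tau v\cdot\tau'=(\D u\,\tau)\cdot\tau'-\phi\,\tau\cdot\tau'.
\]
So the trace-free symmetric part of $\nabla v$ is bounded by $C|\dev\sym\D u|$.

Let $\zeta$ be a stereographic coordinate in which the points $a_i$ have finite coordinates $\alpha_i$. Then $v$ corresponds to a vector field $\dot\zeta=f(\zeta)$ with $f=O(|\zeta|^2)$ at infinity. The trace-free symmetric part of $\nabla v$, viewed as an endomorphism, is conformally invariant. Therefore $|\bar\partial f|\le C|\dev\sym\D u|$ at corresponding points.

The number $\Lambda_v$ is the derivative, along the flow of $v$, of
\[
\log\frac{|a_1-a_2|\,|a_3-a_4|}{|a_1-a_3|\,|a_2-a_4|}=\re\log\frac{(\alpha_1-\alpha_2)(\alpha_3-\alpha_4)}{(\alpha_1-\alpha_3)(\alpha_2-\alpha_4)}.
\]
Put $\psi_{ij}(\zeta)=(\zeta-\alpha_i)^{-1}(\zeta-\alpha_j)^{-1}$ and
\[
\psi=\psi_{12}+\psi_{34}-\psi_{13}-\psi_{24}=\frac{(\alpha_1-\alpha_4)(\alpha_2-\alpha_3)}{\prod_{i=1}^4(\zeta-\alpha_i)}.
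\]
The derivative of $\log(\alpha_i-\alpha_j)$ along the flow is $\sum_kf(\alpha_k)\operatorname{Res}_{\alpha_k}\psi_{ij}$. Since $f\psi=O(|\zeta|^{-2})$ at infinity, the Cauchy--Pompeiu formula gives
\[
\Lambda_v=\re\sum_{k=1}^4f(\alpha_k)\operatorname{Res}_{\alpha_k}\psi=-\frac1\pi\re\int_\C\psi\,\bar\partial f\dif A,
\]
where $\dif A$ is planar Lebesgue measure. Finally, the identities
\[
|y-a_i|=\frac{2|\zeta-\alpha_i|}{\sqrt{(1+|\zeta|^2)(1+|\alpha_i|^2)}},\qquad\dif\mathscr H^2(y)=\frac{4\dif A}{(1+|\zeta|^2)^2}
\]
show that
\[
|\psi|\dif A=\frac{|a_1-a_4|\,|a_2-a_3|}{\prod_{i=1}^4|y-a_i|}\dif\mathscr H^2(y).
\]
This proves \eqref{eq:fourpoint}.

\end{document}
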